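\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Prescribing Disjoint Lagrangian Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D12; 14J32; 14J28}

\begin{abstract}
We give a simply connected projective Calabi--Yau 3-fold, with a K\"ahler form, in which a finite sequence of non-zero homology classes is represented by pairwise disjoint Lagrangian spheres if and only if the classes have vanishing intersection numbers. In particular every non-zero class in $H_3$, primitive or not, contains an embedded Lagrangian sphere. For sequences of bounded length the K\"ahler form can be taken to be integral. Whether the zero class contains a Lagrangian sphere is left open.
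\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a closed symplectic six-manifold $(X,\omega)$. Call a sequence $(a_1,\dots,a_k)$ of classes in $H_3(X;\bZ)$ \emph{realisable} if there are pairwise disjoint, embedded, oriented Lagrangian spheres $L_i\subset X$ with $[L_i]=a_i$. A realisable sequence satisfies
\begin{equation}\label{eqn:orthogonal}
a_i\cdot a_j=0\qquad\text{for all } i,j.
\end{equation}
What other restrictions are there? This is the homological form of a problem posed by Seidel \cite[Section~1.1]{Seidel:disjoinable}. For Calabi--Yau 3-folds it is closely tied to the work of Smith, Thomas and Yau~\cite{STY}: the relations among the classes of disjoint spheres are the input for a symplectic conifold transition.

Even the case $k=1$ is rarely understood. In real dimension four it was solved for rational and ruled manifolds by Li and Wu~\cite{Li-Wu}. In dimension six, Floer theory can impose strong constraints. For instance, in a three-dimensional Milnor fibre of type $A$ every Lagrangian sphere has primitive class~\cite{Seidel:Am}, and disjoint spheres have linearly independent classes~\cite{Seidel:disjoinable}.

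In closed manifolds there are several constructions. Besides vanishing cycles and their monodromy orbits (see~\cite{Lopez} for the mirror quintic), there are matching spheres in fibre products \cite{STY,Smith-Thomas,Greer} and the tropical spheres of Mak and Ruddat~\cite{Mak-Ruddat}, who find more than $300$ disjoint homologous spheres in a mirror quintic. Keating, Smith and Wemyss \cite[Section~6]{KSW} construct a closed symplectic six-manifold with infinitely many disjoint Lagrangian spheres. In each case the homology classes are an output of the construction. We show that they can be prescribed.

\begin{thm}\label{thm:main}
There is a simply connected smooth projective $3$-fold $X$, with trivial canonical bundle and $H_3(X;\bZ)\cong\bZ^8$, and a non-empty open set $\cU\subset H^2(X;\bR)$ of K\"ahler classes, with the following properties.
\begin{enumerate}
\item For every K\"ahler form whose class lies in a certain dense $G_\delta$ subset of $\cU$, a finite sequence of non-zero classes in $H_3(X;\bZ)$ is realisable if and only if it satisfies~\eqref{eqn:orthogonal}.
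\item For each $k$, there is a dense set of rational classes in $\cU$ for which the same holds for all sequences of length at most~$k$.
\end{enumerate}
\end{thm}

The classes may be repeated, may be non-primitive, and may satisfy any linear relations. Taking $k=1$ gives the following.

\begin{cor}\label{cor:every class}
There is a simply connected polarised Calabi--Yau $3$-fold in which every non-zero class in $H_3(X;\bZ)$ is represented by an embedded Lagrangian sphere.
\end{cor}

We are not aware of an earlier simply connected Calabi--Yau 3-fold for which the non-zero classes of Lagrangian spheres have been determined.

\begin{rmk}
The theorem says nothing about the zero class. Smith and Thomas \cite[Section~4]{Smith-Thomas} drew attention to the lack of null-homologous Lagrangian spheres in Calabi--Yau 3-folds. Section~\ref{sec:zero} explains why our construction cannot supply one.
\end{rmk}

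The 3-fold $X$ is birational to a Batyrev mirror of the $(2,2,3)$-hypersurface in $\bP^1\times\bP^1\times\bP^2$. It contains a `neck' with a free Hamiltonian circle action, whose reduced spaces are $K3$ surfaces. Suppose a $(-2)$-class on the $K3$ surface pairs to one with the Euler class. If its area vanishes at some level of the moment map, then that level contains a Lagrangian 3-sphere, Hopf fibred over a Lagrangian 2-sphere. Spheres at different levels are disjoint. The work lies in finding $(-2)$-classes whose level and whose image in $H_3(X)$ are both prescribed, and in showing that symplectomorphisms move any sequence satisfying~\eqref{eqn:orthogonal} into the range where this is possible.

Lifting Lagrangians from reduced spaces is classical, see \cite{ALP,Biran}. The use of an irrational rotation to keep Lagrangian spheres apart appears in~\cite{KSW}, where the rotation is a flux in a torus fibre. Here it acts on values of the moment map, and is combined with the four-square theorem to control the homology class.

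\medskip

\textbf{Outline of the paper.}
\begin{enumerate}
\item Section~\ref{sec:pencil} describes a rational 3-fold fibred in $K3$ surfaces, and its vanishing cycles.
\item Section~\ref{sec:Hopf} associates Lagrangian 3-spheres to $(-2)$-classes.
\item Section~\ref{sec:double} constructs $X$ and $\cU$, and computes the classes of these spheres.
\item Section~\ref{sec:area} solves the resulting arithmetic problem.
\item Section~\ref{sec:twists} shows that Dehn twists generate the whole symplectic group of $H_3(X;\bZ)$, and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:further} gives an application to conifold transitions, and two questions.
\end{enumerate}
Coefficients are in $\bZ$ unless indicated. On closed oriented manifolds we identify homology and cohomology by Poincar\'e duality.

\section{A pencil of $K3$ surfaces}\label{sec:pencil}

We begin with the Laurent polynomial
\[
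f=\tfrac{3\sqrt3\,i}{4}\bigl(x+x^{-1}\bigr)+y+z+(yz)^{-1}
\]
on $(\bC^*)^3$. It has six critical points $(\pm1,\zeta,\zeta)$, where $\zeta^3=1$. They are non-degenerate, with critical values $3\zeta\pm\frac{3\sqrt3}{2}i$, all of modulus greater than~$1$. The first coefficient was chosen so that two of the critical points lie over the same value, namely~$-3/2$. We compactify $f$ by a standard procedure, cf.~\cite{Przyjalkowski,CHNP}.

The Newton polytope $\Delta$ of $f$ is the bipyramid with vertices $\pm e_1$, $e_2$, $e_3$, $-e_2-e_3$. It is reflexive, and its proper faces are unimodular simplices. The polar polytope is the prism
\[
\Delta^\circ=[-1,1]\times\operatorname{conv}\{(-1,-1),(2,-1),(-1,2)\}.
\]
A maximal projective triangulation of $\partial\Delta^\circ$ defines a smooth projective toric 3-fold $Z$~\cite{Batyrev}. We view $f$ and $1$ as sections of $-K_Z$; the second cuts out the toric boundary $B$. For $\lambda\in\bC$, let $D_\lambda\subset Z$ be the zero locus of $f-\lambda$, and set $D=D_0$.

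\begin{lem}\label{lem:base locus}
Each $D_\lambda$ is transverse to the torus orbits in $B$, and $D$ is a smooth $K3$ surface. The base locus $C=D\cap B$ is a normal crossing union of $21$ smooth rational curves. Its dual graph is the $1$-skeleton of $\Delta^\circ$, subdivided at its lattice points.
\end{lem}

\begin{proof}
An orbit in $B$ corresponds to a simplex of the triangulation. Take the smallest face of $\Delta^\circ$ containing that simplex. The restriction of $f-\lambda$ to the orbit consists of the terms of $f$ on the dual face of $\Delta$. In suitable coordinates, and up to a unit, this is $1+w+w'$, $1+w$ or $1$, according as the face of $\Delta^\circ$ is a vertex, an edge or a facet. Transversality follows. We also see that each of the $21$ lattice points of the $1$-skeleton contributes one rational curve, that consecutive lattice points on an edge contribute one node, and that there is nothing else. Since $0$ is a regular value of $f$, the surface $D$ is a smooth anticanonical divisor in a smooth toric 3-fold, hence is a $K3$ surface.
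\end{proof}

The lattice points on the boundary of the top triangle of the prism give a cycle $F\subset C$ of nine $(-2)$-curves. Let $E\subset C$ be the curve corresponding to the midpoint of a vertical edge. Then
\begin{equation}\label{eqn:E and F}
F^2=0,\qquad E\cdot F=1,\qquad E^2=-2.
\end{equation}
We now blow up the components of $C$ one at a time. At each stage the strict transform of $D$ maps isomorphically to $D$. We keep the same name for it, and regard the remaining components as curves in it. Let $Z'$ be the result of blowing up the twelve components not in $F$, and let $Y$ be the result of then blowing up the other nine:
\[
Y\longrightarrow Z'\longrightarrow Z.
\]
Blowing up a component $C_i$ twists the normal bundle of $D$ by $\cO_D(-C_i)$. The normal bundle is $\cO_D(C)$ in $Z$, so it is $\cO_D(F)$ in $Z'$ and is trivial in $Y$. The divisor $D$ remains anticanonical. Since $Z$ is toric and the centres are rational curves, $Y$ is simply connected and $H^3(Y)=0$.

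\begin{lem}\label{lem:fibration}
The function $f$ extends to a morphism $\pi\colon Y\to\bP^1$ with $\pi^{-1}(0)=D$. The only critical points of $\pi$ on $W=\pi^{-1}(\bC)$ are the six critical points of $f$.
\end{lem}

\begin{proof}
Along $B\setminus C$ the function extends with value $\infty$. Near a point of $C$, Lemma~\ref{lem:base locus} gives coordinates $(g,s,s')$ in which $f=g/s$ or $f=g/(ss')$. In the first case, after blowing up $\{g=s=0\}$, either $f$ or $1/f$ is a coordinate in each chart. In the second case this blow-up has one chart in which $1/f$ is a product of two coordinates. In its other chart $f=g'/s'$, with $g'=g/s$, and the remaining centre is $\{g'=s'=0\}$, which returns us to the first case. In all of these charts $f$ is a submersion wherever it is finite.
\end{proof}

Let $\Lambda=H^2(D)$, let $N\subset\Lambda$ be spanned by the components of $C$, and let $T=N^\perp$. The second cohomology of each of $Z$, $Z'$ and $Y$ is generated by toric and exceptional divisors, so each has image $N$ in $\Lambda$. By Lemma~\ref{lem:fibration}, up to homotopy $W$ is obtained from $D$ by attaching six 3-cells along vanishing cycles. Denote their classes by $\sigma_1,\dots,\sigma_6\in\Lambda$, where $\sigma_1$ and $\sigma_2$ come from a single vanishing path ending at $-3/2$.

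\begin{lem}\label{lem:N}
The sublattice $N$ is primitive, of signature $(1,17)$. Hence $T$ has signature $(2,2)$, and orthogonal projection identifies $\Lambda/N$ with the dual lattice $T^*$.
\end{lem}

\begin{proof}
The characters of the torus give three independent relations among the $21$ curves, so $N$ has rank at most $18$. The top and bottom triangles give two $I_9$ fibres of the elliptic fibration $|F|$, which has $E$ as a section. These curves span a lattice of signature $(1,17)$.

The cell structure of $W$ shows that $H^2(W)\to\Lambda$ is injective with torsion-free cokernel. The cokernel of $H^2(Y)\to H^2(W)$ embeds in $H^3(Y,W)\cong H_3(Y_\infty)$, where $Y_\infty=\pi^{-1}(\infty)$. This group has the same torsion as $H^4(Y_\infty)$, which is free on the irreducible components of $Y_\infty$. Thus $N$ is primitive. The last claim follows since $\Lambda$ is unimodular of signature $(3,19)$.
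\end{proof}

\begin{lem}\label{lem:vanishing cycles}
The classes $\sigma_1,\dots,\sigma_6$ are primitive and generate $T$. The pair $\sigma_1,\sigma_2$ extends to a basis of $T$.
\end{lem}

\begin{proof}
The $\sigma_j$ generate the kernel of $H_2(D)\to H_2(W)$. This kernel lies in $T$, because the classes in $N$ extend over $W$. Conversely, a class $v\in T$ has zero intersection with each component of $C$, so it is represented by a cycle in $D\setminus C\subset(\bC^*)^3$.

Around each node of $C$ there is a small torus in $D\setminus C$, which is null-homologous in $D$. If the node corresponds to lattice points $n,n'$, the class of this torus in $H_2((\bC^*)^3)=\bigwedge^2\bZ^3\cong\bZ^3$ is $\pm n\wedge n'$. This is the primitive vector along the dual edge of $\Delta$. The edge vectors of $\Delta$ include $e_1+e_2$, $e_1+e_3$ and $e_1+e_2+e_3$, so they generate $\bZ^3$. By adding small tori we can therefore represent $v$ by a cycle which bounds in $(\bC^*)^3\subset W$. Hence the $\sigma_j$ generate $T$.

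Each $\sigma_j$ has square $-2$, so is primitive. The first two vanishing cycles are disjoint, so $\sigma_1\cdot\sigma_2=0$. Suppose $s_1\sigma_1+s_2\sigma_2\in\Lambda$ with $s_i\in\bQ$. Pairing with $\sigma_i$ gives $2s_i\in\bZ$, and evenness of $\Lambda$ gives $s_1^2+s_2^2\in\bZ$. It follows that $s_1,s_2\in\bZ$.
\end{proof}

\section{Roots and Hopf fibrations}\label{sec:Hopf}

A \emph{root} is a class $\delta\in\Lambda$ with $\delta^2=-2$. The next lemma is a familiar application of hyperk\"ahler rotation, compare \cite{Micallef-Wolfson,LLS}. We include the argument, since we need it for every root and for arbitrary real K\"ahler classes.

\begin{lem}\label{lem:K3}
Let $\chi$ be a K\"ahler form on $D$. Every root $\delta$ with $[\chi]\cdot\delta=0$ is represented by an embedded Lagrangian sphere in $(D,\chi)$.
\end{lem}

\begin{proof}
Write $\kappa=[\chi]$. The oriented positive 2-planes in $\kappa^\perp\subset\Lambda_\bR$ form a manifold with two components, exchanged by reversing orientation. Remove the planes which are orthogonal to some root in $\kappa^\perp$. These form countably many submanifolds of codimension two, so both components remain path connected. By the Torelli theorem and the surjectivity of the refined period map \cite[Chapter~VIII]{BHPV}, what remains is the moduli space of marked $K3$ surfaces on which $\kappa$ is K\"ahler. Along a smooth path in this space, the Ricci-flat K\"ahler forms in class $\kappa$ are related by symplectomorphisms preserving the markings, by Moser's theorem. It therefore suffices to find the sphere at one point of the component containing the period of $D$.

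The space $\{\kappa,\delta\}^\perp$ has signature $(2,18)$. Choose a very general vector $\nu$ in it with $\nu^2=\kappa^2$, so that $\Lambda\cap\{\kappa,\nu\}^\perp=\bZ\delta$. Then choose $\mu\in\{\kappa,\nu\}^\perp$ with $\mu^2=\kappa^2$ and $\mu\cdot\delta\neq0$. The plane with oriented basis $(\mu,\nu)$ was not removed, and after changing the sign of $\mu$ if necessary it lies in the required component. Rotate the corresponding Ricci-flat $K3$ surface so that its holomorphic 2-form has class $\nu+i\kappa$. The Picard group is now $\bZ\delta$. By Riemann--Roch one of $\pm\delta$ is effective, and by adjunction any irreducible curve is a smooth rational curve of class $\pm\delta$. The holomorphic 2-form vanishes on such a curve, so it is Lagrangian for the Ricci-flat form of class $\kappa$.
\end{proof}

Let $p\colon P\to D$ be the unit circle bundle of $\cO_D(F)$. Fix a connection form $\alpha$, with integral one over the fibres, such that $d\alpha=-p^*\eta$ for a real $(1,1)$-form $\eta$ in the class $F$. Given a closed real $(1,1)$-form $\chi$ on $D$ and an interval $J\subset\bR$, consider the closed form
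\[
\Omega_\chi=p^*\chi+d(t\alpha)=p^*(\chi-t\eta)+dt\wedge\alpha
\]
on $P\times J$. We say that $\chi$ is \emph{admissible} for $J$ if $\chi-t\eta$ is K\"ahler for all $t\in J$. In that case $\Omega_\chi$ is symplectic.

\begin{lem}\label{lem:Hopf}
Let $\chi$ be admissible for $J$, and let $\delta$ be a root with
\[
\delta\cdot F=1\qquad\text{and}\qquad t:=[\chi]\cdot\delta\in J.
\]
Then there is an embedded sphere $S\subset D$ of class $\delta$ such that $p^{-1}(S)\times\{t\}$ is a Lagrangian $3$-sphere in $(P\times J,\Omega_\chi)$.
\end{lem}

\begin{proof}
The K\"ahler class $[\chi]-tF$ is orthogonal to $\delta$. Let $S$ be a Lagrangian sphere for $\chi-t\eta$ in class $\delta$, as in Lemma~\ref{lem:K3}. The restriction of $\Omega_\chi$ to $P\times\{t\}$ is $p^*(\chi-t\eta)$, which vanishes on $p^{-1}(S)$. Finally, $p^{-1}(S)$ is a circle bundle over $S^2$ with Euler number one.
\end{proof}

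\section{The double and its K\"ahler forms}\label{sec:double}

Fix a K\"ahler form $\omega'$ on $Z'$, and let $\chi_0=\omega'|_D$. By the symplectic neighbourhood theorem, a punctured neighbourhood of $D\subset Z'$ is symplectomorphic to $(P\times(0,t_0),\Omega_{\chi_0})$ for some small $t_0$. Choose a compact interval $J_0\subset(0,t_0)$ of positive length for which $\chi_0$ is admissible, and call
\[
\cN=P\times J_0\subset Z'\setminus D
\]
the \emph{neck}. The centres of the blow-ups $Y\to Z'$ lie over $D$, so $\cN$ is also a subset of $Y$. There is a K\"ahler form $\omega_Y$ on $Y$ which agrees with $\omega'$ on $\cN$, obtained by modifying the form close to each centre in turn.

Choose $0<b<1$ so small that $\pi(\cN)$ misses the disc of radius $2b$. We define $X$ by pulling back $\pi$ along the double cover
\[
\bP^1\longrightarrow\bP^1,\qquad u\longmapsto\tfrac b2\bigl(u+u^{-1}\bigr).
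\]
Thus $q\colon X\to Y$ is a double cover branched along the smooth fibres over $\pm b$, and $X$ is smooth and projective, with a $K3$ fibration $\rho\colon X\to\bP^1$ given by $u$. Such doubles are basic examples of 3-folds with Tyurin degenerations, cf.~\cite{Tyurin,DHT}. The hypersurface $\Sigma=\{|u|=1\}\cong D\times S^1$ separates $X$ into two open sets $X_\pm$, each of which is identified by $q$ with $Y\setminus\pi^{-1}[-b,b]$. We regard $\cN$ as a subset of $X_+$.

Let $\beta$ be a non-negative 2-form on $\bP^1$ which is invariant under $u\mapsto u^{-1}$, is positive at $u=\pm1$, and is supported close to those two points. Then
\[
\omega=q^*\omega_Y+\rho^*\beta
\]
is a K\"ahler form on $X$. It is invariant under the covering involution, and equals $\Omega_{\chi_0}$ on $\cN$.

\begin{lem}\label{lem:CY}
The $3$-fold $X$ is simply connected, has trivial canonical bundle, and has $h^{2,0}=0$.
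\end{lem}

\begin{proof}
Since $Y$ is simply connected, $\pi_1(Y\setminus D)$ is normally generated by a meridian of $D$. A fibre of the last exceptional divisor is a sphere meeting $D$ once transversely, so the meridian is trivial. Hence $X_\pm\simeq Y\setminus D$ are simply connected, and so is $X$. We have $K_X=q^*(K_Y+D)=0$, and Serre duality gives $h^{0,2}=h^{0,1}=0$.
\end{proof}

Our first spheres are matching spheres, in the sense of \cite[Section~16g]{Seidel:book}.

\begin{lem}\label{lem:matching}
For $1\leq j\leq 6$ there is a Lagrangian sphere $M_j\subset(X,\omega)$ which meets $\Sigma$ transversely in a $2$-sphere of class $\sigma_j\in H_2(\Sigma)=\Lambda$.
\end{lem}

\begin{proof}
We may take the vanishing path for $\sigma_j$ to start at $b$, to leave along the positive real direction, and not to return to $[-b,b]$. Its preimage in the $u$-line is a smooth embedded arc joining two critical values of $\rho$, which crosses the unit circle once, at $u=1$. Take the Lefschetz thimble of the $j$-th critical point over one half of this arc, together with its image under the covering involution. The involution is symplectic and fixes $\rho^{-1}(1)$ pointwise. The image is therefore a thimble over the other half, with the same boundary, and the union is $M_j$.
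\end{proof}

The coboundary map gives an isomorphism $\Lambda/N\cong H^3(Y,D)$, because $H^3(Y)=0$. Let $r$ be the composite
\[
r\colon\ T^*=\Lambda/N\cong H^3(Y,D)\cong H^3_c(X_+)\longrightarrow H^3(X)=H_3(X).
\]
For $a\in H_3(X)$, let $\bar a\in H_2(\Sigma)=\Lambda$ be its intersection with $\Sigma$.

\begin{lem}\label{lem:homology}
There is an exact sequence
\[
0\longrightarrow T^*\xrightarrow{\ r\ }H_3(X)\xrightarrow{\ a\mapsto\bar a\ }T\longrightarrow0,
\]
and $r(v)\cdot a=v\cdot\bar a$ up to a universal sign. If $S\subset D$ is a closed oriented surface of class $\delta$, then $p^{-1}(S)\times\{t\}\subset\cN$ has class $\pm r(\delta \bmod N)$.
\end{lem}

\begin{proof}
Consider the exact sequence
\[
H^2(\Sigma)\to H^3_c(X_+)\oplus H^3_c(X_-)\to H^3(X)\to H^3(\Sigma)\to H^4_c(X_+)\oplus H^4_c(X_-).
\]
The first map is the diagonal $\Lambda\to\Lambda/N\oplus\Lambda/N$. So $r$ is injective, with image the kernel of $a\mapsto\bar a$. Up to sign, the last map is Poincar\'e dual to the maps $H_2(\Sigma)\to H_2(X_\pm)$ given by pushing off $\Sigma$. Its kernel therefore lies in the kernel of $H_2(D)\to H_2(Y)$, and hence in $T$. Lemmas~\ref{lem:vanishing cycles} and~\ref{lem:matching} show that every element of $T$ is of the form $\bar a$. The formula for the pairing is the adjunction between coboundary and restriction for the manifold with boundary $X_+\cup\Sigma$.

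The tube $p^{-1}(S)\times\{t\}$ is Poincar\'e dual in $Z'\setminus D$, up to sign, to the coboundary of $\delta$ in $H^3(Z',D)=H^3_c(Z'\setminus D)$. Extension by zero from $Z'\setminus D$ to $Y\setminus D$ agrees with pullback along $(Y,D)\to(Z',D)$. This map is the identity on $D$, so the final claim follows from naturality of the coboundary.
\end{proof}

In particular $H_3(X)\cong\bZ^8$, and $R=r(T^*)$ is a Lagrangian direct summand.

We now allow the K\"ahler class to vary. K\"ahler forms in a fixed class form a convex set, so by Moser's theorem realisability depends only on the class. Since $h^{2,0}=0$, the K\"ahler classes form an open subset of $H^2(X;\bR)$.

\begin{lem}\label{lem:open}
The set of K\"ahler classes for which a given sequence is realisable is open.
\end{lem}

\begin{proof}
Nearby classes contain nearby K\"ahler forms. A tubular neighbourhood of a disjoint union of 3-spheres has $H^2=0$, so on it the difference of the two forms has a small primitive. Moser's argument moves the spheres, by a small isotopy, to Lagrangians for the new form.
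\end{proof}

By the Gysin sequence, $H^2(\cN;\bR)=\Lambda_\bR/\bR F$.

\begin{lem}\label{lem:U}
The restriction map $H^2(X;\bR)\to H^2(\cN;\bR)$ has image $N_\bR/\bR F$. Moreover, there is a bounded open neighbourhood $\cU$ of $[\omega]$ in the K\"ahler cone, and a non-empty open interval $J\subset J_0$, such that each $c\in\cU$ contains a K\"ahler form $\omega_c$ with the following properties.
\begin{enumerate}
\item Each class $[M_j]$ is represented by a Lagrangian sphere in $(X,\omega_c)$.
\item There is a form $\chi_c$ which is admissible for $J$, with $[\chi_c]\in N_\bR$, and a symplectic embedding $(P\times J,\Omega_{\chi_c})\to(X,\omega_c)$ isotopic to the inclusion.
\end{enumerate}
\end{lem}

\begin{proof}
A degree two class on $X_+\simeq Y\setminus D$ extends to $Y$, since $H^3(Y,Y\setminus D)\cong H^1(D)=0$. On $\cN$ it then agrees with a class from $Z'$, since the exceptional divisors of $Y\to Z'$ miss $\cN$. A class from $Z'$ restricts on $\cN$ to the pullback of its restriction to $D$. Conversely, every class on $Z'$ pulls back to $X$. This proves the first claim.

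Choose closed real $(1,1)$-forms $\omega_c$, depending affinely on their class $c$, with $\omega_{[\omega]}=\omega$. These are K\"ahler for $c$ near $[\omega]$, and (1) follows from Lemma~\ref{lem:open}. The classes in $N_\bR$ have type $(1,1)$. By the first claim we can therefore choose closed real $(1,1)$-forms $\chi_c$ on $D$, depending affinely on $c$, with $\chi_{[\omega]}=\chi_0$ and $[\chi_c]\in N_\bR$, such that $\omega_c-\Omega_{\chi_c}$ is exact on $\cN$. This difference is linear in $c-[\omega]$, so it has a primitive which tends to zero as $c\to[\omega]$. Take $J$ with closure in the interior of $J_0$. For $c$ near $[\omega]$, the form $\chi_c$ is admissible and the Moser flow is defined on $P\times J$ up to time one, which gives~(2).
\end{proof}

\section{Roots of prescribed area}\label{sec:area}

Given $v\in T^*=\Lambda/N$, we would like to lift it to a root to which Lemma~\ref{lem:Hopf} applies. By~\eqref{eqn:E and F}, the classes $e=E+F$ and $F$ satisfy $e^2=F^2=0$ and $e\cdot F=1$. So there are orthogonal decompositions
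\[
\Lambda=\langle e,F\rangle\oplus\Lambda',\qquad N=\langle e,F\rangle\oplus K,
\]
where $K\subset\Lambda'$ is even and negative definite of rank $16$. Write $|w|^2=-w\cdot w$ for $w\in K_\bR$. The lifts of $v$ to $\Lambda'$ are the vectors $w+v$, where $w$ runs over one of the finitely many cosets of $K$ in its dual $K^*$. Each of them gives a root
\begin{equation}\label{eqn:root}
\delta=e+w+v-\bigl(1+\tfrac12(w+v)^2\bigr)F,\qquad\text{with }\ \delta\cdot F=1\ \text{ and }\ \delta \bmod N=v.
\end{equation}
For $c\in\cU$, write
\[
[\chi_c]=A(e+\theta)+A'F,\qquad \theta=\theta(c)\in K_\bR.
\]
Here $A=[\chi_c]\cdot F$ is positive, since $F$ is effective and $F^2=0$. The area of the root~\eqref{eqn:root} is
\begin{equation}\label{eqn:level}
[\chi_c]\cdot\delta=A'+A\bigl(\psi_\theta(w)-\tfrac12v^2-1\bigr),\qquad\text{where }\ \psi_\theta(w)=\tfrac12|w|^2+\theta\cdot w.
\end{equation}
Thus for large $v^2$ we need to understand the large values of $\psi_\theta$.

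Say that $\theta\in K_\bR$ is \emph{$\varepsilon$-fine} if there is a constant $h$ such that, on every coset of $K$ in $K^*$, the function $\psi_\theta$ takes a value in every open interval of length $\varepsilon$ contained in $[h,\infty)$.

\begin{lem}\label{lem:fine}
Let $\theta_0\in K_\bQ$ and $0\neq\theta_1\in K$, and let $s$ be irrational. For every $\varepsilon>0$ there is a neighbourhood of $s$ such that $\theta_0+s'\theta_1$ is $\varepsilon$-fine for all $s'$ in that neighbourhood.
\end{lem}

\begin{proof}
It suffices to treat one coset $w_0+K$. The subspace of $K_\bQ$ orthogonal to $w_0$, $\theta_0$ and $\theta_1$ has dimension at least $13$. A positive definite rational quadratic form in at least four variables represents every positive rational number \cite[Chapter~IV]{Serre}. Applying this four times and clearing denominators, we find a positive integer $m$ and pairwise orthogonal vectors $w_1,\dots,w_4\in K$ in that subspace with $|w_i|^2=2m$.

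Put $\theta=\theta_0+s'\theta_1$. For integers $j,n_1,\dots,n_4$ we have
\[
\psi_\theta\Bigl(w_0+jm\theta_1+\sum n_iw_i\Bigr)=\psi_\theta(w_0+jm\theta_1)+m\sum n_i^2 .
\]
By Lagrange's four-square theorem, the values of $\psi_\theta$ on the coset include the whole progression $\psi_\theta(w_0+jm\theta_1)+m\bZ_{\geq0}$. Since $w_0\cdot\theta_1$ and $\frac12|\theta_1|^2$ are integers,
\[
\psi_\theta(w_0+jm\theta_1)\equiv\psi_\theta(w_0)+jm\,(\theta\cdot\theta_1)\pmod m .
\]
When $s'=s$ the number $\theta\cdot\theta_1$ is irrational, so these residues form an orbit of an irrational rotation of $\bR/m\bZ$. Finitely many values of $j$ therefore cut this circle into arcs of length less than $\varepsilon$. The same values of $j$ do so for all $s'$ near $s$. The union of the corresponding finitely many progressions meets every open interval of length $\varepsilon$ which lies beyond all their first terms.
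\end{proof}

Let $\ell$ be the length of $J$, and let $A_0$ be an upper bound for $A$ on $\cU$. We call $c\in\cU$ \emph{$k$-good} if $\theta(c)$ is $\ell/(kA_0)$-fine. A $k$-good class is $k'$-good for all $k'\leq k$.

\begin{lem}\label{lem:dense}
The classes which are $k$-good for every $k$ are dense in $\cU$. For each fixed $k$, the rational $k$-good classes are dense in $\cU$.
\end{lem}

\begin{proof}
The class $[\chi_c]$ modulo $\bR F$ is the restriction of $c$ to $\cN$. By Lemma~\ref{lem:U}, the map $c\mapsto(A,A\theta)\in\bR\oplus K_\bR$ is therefore the restriction of a surjective linear map defined over $\bQ$. In particular $\theta\colon\cU\to K_\bR$ is an open map.

By Lemma~\ref{lem:fine}, the vectors which are $\varepsilon$-fine for every $\varepsilon$ are dense in $K_\bR$, and the first claim follows. Taking $s'$ rational shows that, for fixed $\varepsilon$, the rational $\varepsilon$-fine vectors are dense as well. The fibre of $\theta$ over a rational vector is an open subset of a rational linear subspace, so its rational points are dense in it. This gives the second claim.
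\end{proof}

\begin{prop}\label{prop:large}
If $c$ is $k$-good, there is a constant $Q$ such that $(r(v_1),\dots,r(v_k))$ is realisable in $(X,\omega_c)$ whenever $v_1,\dots,v_k\in T^*$ all satisfy $v_i^2>Q$.
\end{prop}

\begin{proof}
Choose disjoint open intervals $J_1,\dots,J_k\subset J$ of length $\ell/k$. By~\eqref{eqn:level}, the root~\eqref{eqn:root} with $v=v_i$ has area in $J_i$ exactly when
\[
\psi_\theta(w)\in\tfrac12v_i^2+1+A^{-1}(J_i-A').
\]
This interval has length at least $\ell/(kA_0)$, and lies in $[h,\infty)$ once $v_i^2$ exceeds a suitable constant~$Q$. So there is a root $\delta_i$ lifting $v_i$, with $\delta_i\cdot F=1$ and $[\chi_c]\cdot\delta_i\in J_i$. Lemma~\ref{lem:Hopf} gives a Lagrangian sphere in $P\times J_i$. These $k$ spheres are disjoint, and we transport them to $(X,\omega_c)$ using Lemma~\ref{lem:U}. By Lemma~\ref{lem:homology}, suitably oriented, they have classes $r(v_i)$.
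\end{proof}

The hypothesis on the squares can always be achieved by a change of basis, provided that we do not ask it to be an isometry.

\begin{lem}\label{lem:shear}
Given finitely many non-zero $v_i\in T^*$ and a constant $Q$, there is $g\in\SL(T^*)$ with $(gv_i)^2>Q$ for all $i$.
\end{lem}

\begin{proof}
Since $T$ has signature $(2,2)$, there is $v_0\in T^*$ with $v_0^2>0$ which is not proportional to any $v_i$. Choose a homomorphism $\phi\colon T^*\to\bZ$ which vanishes on $v_0$ and on none of the $v_i$. Take $g(v)=v+n\phi(v)v_0$ for large $n$.
\end{proof}

\section{Dehn twists and the symplectic group}\label{sec:twists}

Write $H=H_3(X)$, and let $\Sp(H)\cong\Sp_8(\bZ)$ be the automorphism group of its intersection form. By the Picard--Lefschetz formula, the Dehn twist in a Lagrangian sphere of class $a$ acts on $H$ by $\tau_a^{\pm1}$, where $\tau_a(a')=a'+(a'\cdot a)a$. Recall that $\gamma\tau_a\gamma^{-1}=\tau_{\gamma a}$ for $\gamma\in\Sp(H)$.

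\begin{prop}\label{prop:Sp}
If $c$ is $1$-good, the Dehn twists of $(X,\omega_c)$ generate $\Sp(H)$. In particular, $\Symp(X,\omega_c)\to\Sp(H)$ is surjective.
\end{prop}

Let $G\subset\Sp(H)$ be the subgroup generated by Dehn twists. We first use the spheres in the neck. A \emph{lift} of $\sigma\in T$ will mean a class $a\in H$ with $\bar a=\sigma$.

\begin{lem}\label{lem:unipotent}
The group $G$ contains $\tau_a$ for all $a\in R$. The subgroup which these generate acts transitively on the lifts of any primitive vector of $T$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:shear}, there is a basis $v_1,\dots,v_4$ of $T^*$ such that all the $v_i$ and $v_i+v_j$ have square greater than the constant of Proposition~\ref{prop:large}. Their images under $r$ are classes of Lagrangian spheres.

A symmetric integer $4\times4$ matrix $\Phi$ defines a map $T\to T^*$, and hence an automorphism $a\mapsto a+r(\Phi\bar a)$ of $H$. Addition of matrices corresponds to composition. By Lemma~\ref{lem:homology}, $\tau_{r(v)}$ corresponds to $\pm v\otimes v$. The matrices $v_i\otimes v_i$ and $(v_i+v_j)\otimes(v_i+v_j)$ generate all symmetric integer matrices, so all these automorphisms lie in $G$. Finally, a primitive vector $\sigma\in T$ is the first element of some basis. The first column of a symmetric matrix is arbitrary, so $\Phi\sigma$ takes every value in $T^*$.
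\end{proof}

Let $V$ be the set of primitive vectors $\sigma\in T$ which have a lift $a$ with $\tau_a\in G$. By Lemma~\ref{lem:unipotent}, the same then holds for every lift of $\sigma$. The matching spheres show that $\sigma_1,\dots,\sigma_6\in V$, by Lemmas~\ref{lem:matching} and~\ref{lem:U}.

\begin{lem}\label{lem:all primitive}
The set $V$ contains every primitive vector of $T$.
\end{lem}

\begin{proof}
Let $\sigma,\sigma'\in V$. Since $\sigma$ is primitive, we can adjust a lift of $\sigma'$ by an element of $R$ to obtain lifts $a,a'$ with $a'\cdot a=1$. Then $\tau_a^n(a')=a'+na$. It follows that
\begin{equation}\label{eqn:move}
\sigma'+n\sigma\in V\quad\text{whenever it is primitive.}
\end{equation}
By Lemma~\ref{lem:vanishing cycles} we can write $T=\bZ\sigma_1\oplus\bZ\sigma_2\oplus T'$ as an abelian group. In these coordinates let $\sigma_j=(n_j,n_j',\xi_j)$. Applying~\eqref{eqn:move} three times, we see that the primitive vectors
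\[
(1,n_j',\xi_j),\qquad(1,1,\xi_j),\qquad(0,1,\xi_j)
\]
belong to $V$. The vectors $(0,1,\xi_j)$, which include $\sigma_2$, generate $\bZ\sigma_2\oplus T'$. Adding multiples of them to $\sigma_1$ leaves the first coordinate equal to one, so $V$ contains every vector with first coordinate one. Any primitive vector differs from one of these by a multiple of $\sigma_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Sp}]
Choose a symplectic basis $a_1,\dots,a_4,a_1',\dots,a_4'$ of $H$ with the $a_i$ in $R$. The images of the $a_i'$ form a basis of $T$. By Lemmas~\ref{lem:unipotent} and~\ref{lem:all primitive}, $G$ contains all of $\tau_{a_i}$, $\tau_{a_i'}$ and $\tau_{a_i-a_{i+1}}$. These transvections generate $\Sp_8(\bZ)$; they are the images of Lickorish's generators of the genus four mapping class group \cite[Chapters~4 and~6]{Farb-Margalit}.
\end{proof}

We can now complete the argument.

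\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be $k$-good, and let $a_1,\dots,a_k$ be non-zero classes satisfying~\eqref{eqn:orthogonal}. They lie in a Lagrangian direct summand of $H$. The group $\Sp(H)$ acts transitively on such summands, and every automorphism of $R$ extends to an element of $\Sp(H)$. By Lemma~\ref{lem:shear}, there is therefore $\gamma\in\Sp(H)$ with
\[
\gamma a_i=r(v_i),\qquad v_i^2>Q\qquad(1\leq i\leq k).
\]
Proposition~\ref{prop:large} represents the $\gamma a_i$ by disjoint Lagrangian spheres $L_i$. Proposition~\ref{prop:Sp} gives a symplectomorphism $\varphi$ inducing $\gamma$. The spheres $\varphi^{-1}(L_i)$ realise $(a_1,\dots,a_k)$.

Part (2) now follows from Lemma~\ref{lem:dense}. For part (1), fix a sequence of non-zero classes satisfying~\eqref{eqn:orthogonal}. The set of $c\in\cU$ for which it is realisable is open by Lemma~\ref{lem:open}, and dense by Lemma~\ref{lem:dense}. There are countably many sequences, so the intersection of these sets is a dense $G_\delta$.
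\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{Conifold transitions}

Suppose disjoint Lagrangian spheres satisfy a relation $\sum\lambda_i[L_i]=0$ with every $\lambda_i\neq0$. By \cite[Theorem~2.9]{STY}, one of the conifold transitions in the $L_i$ is then symplectic, and the condition $c_1=0$ is preserved. Theorem~\ref{thm:main} lets us choose the relations freely, and non-primitive classes create torsion.

\begin{cor}
Let $\Gamma$ be a finite abelian group generated by four elements. Then $X$ has a symplectic conifold transition $\hat X$ which is simply connected, with $c_1=0$, $b_3=0$ and $H_2(\hat X)\cong H_2(X)\oplus\bZ\oplus\Gamma$.
\end{cor}

\begin{proof}
Choose $a_1,\dots,a_4\in R$ spanning a subgroup with quotient $\Gamma$, and put $a_5=-(a_1+\dots+a_4)$. Let $L$ be a union of five disjoint Lagrangian spheres in these classes. Removing the five exceptional 2-spheres from $\hat X$ leaves $X\setminus L$. So $\hat X$ is simply connected, $H_2(\hat X)=H_2(X\setminus L)$, and there is an exact sequence
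\[
H_3(X)\longrightarrow\bZ^5\longrightarrow H_2(\hat X)\longrightarrow H_2(X)\longrightarrow0 .
\]
The first map is intersection with the $a_i$, and has cokernel isomorphic to $\bZ\oplus\Gamma$. The group $H_2(X)$ is free because $H^3(X)$ is. This gives $H_2(\hat X)$. The Euler characteristic has increased by ten and $b_2$ by one, so $b_3$ has decreased by eight.
\end{proof}

Other simply connected symplectic six-manifolds with $c_1=0$ and $b_3=0$ were constructed by Fine and Panov~\cite{Fine-Panov}, using hyperbolic geometry.

\subsection{The zero class}\label{sec:zero}

By Lemma~\ref{lem:homology}, the sphere associated to a root $\delta$ would be null-homologous exactly when $\delta\in N$. Such a root is algebraic on $D$, so one of $\pm\delta$ is effective, and its area is non-zero for every K\"ahler form. Hence Lemma~\ref{lem:Hopf} never applies to it. This is an obstruction to our construction only.

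\begin{qn}
Does $X$, with some K\"ahler form, contain a null-homologous Lagrangian sphere?
\end{qn}

\subsection{Picard rank one}

Lemma~\ref{lem:fine} uses both the large rank of $K$ and the freedom to vary the K\"ahler class. The proof therefore gives no information when $b_2=1$.

\begin{qn}
Is every non-zero class in the third homology of the quintic $3$-fold represented by a Lagrangian sphere?
\end{qn}

\end{document}
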